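# Taste and Attention from One Choice Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker chooses repeatedly from one menu. Her tastes and her attention are both random, and the only alternative she is sure to consider is the one she chose last. I show that her choices separate taste from attention, with no variation in menus or prices and no functional forms. Suppose older choices occasionally come back to mind. Then any two of three assumptions (stable tastes, attention independent of tastes, exogenous recall) identify demand under full attention, in two cases subject to a rank condition that can be checked in the data. No single assumption does. One pair recovers the random utility model on every submenu, and another separates switching costs from inattention. If attention instead persists through a nondegenerate hidden state, which may also drive tastes, then the joint law of consideration sets and choices is identified.

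**Keywords:** Choice sequences, limited attention, random utility, memory, switching costs

**JEL:** C14, D01, D11, D91

## 1 Introduction

Telling a rejected alternative from an overlooked one takes more than market shares. Even a complete demand system generated under stable limited consideration can be reproduced by a fully attentive population with different tastes (Bhattacharya and Martin, 2026). The literature therefore turns to variation in menus, attributes or peers, usually together with a model of how consideration sets are formed.

Lim (2024) turns to time. If past choices are always considered, then a switch reveals a preference, and preferences can be recovered with no restriction on attention. His decision maker (DM) is deterministic, never forgets and has no habits. His primitive records what she would choose along every sequence of menus, and her attention remains unidentified. An analyst usually has something else: one noisy sequence, often from a menu that never changes, produced by a person who forgets and may face switching costs. This paper shows that such a sequence can identify both tastes and attention.

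To illustrate, consider a commuter who buys lunch at one of three stalls. She always thinks of yesterday's stall. She may notice the others, and sometimes a lunch from last week comes to mind. If that lunch was at stall $z$, then $z$ joins the comparison and takes sales from $y$ on days when she prefers $z$ to $y$. Older choices thus act like additions to a menu.

The difficulty is that the analyst sees neither whether a memory surfaced nor what else was being considered. Both unknowns can be removed. Suitable differences of choice frequencies are products of a taste term and an attention term, and each taste term appears in two such products with opposite signs. Ratios cancel tastes and reveal attention, after which tastes follow.

Formally, a DM whose last choice was $e$ draws a ranking $\succ$, a set $\Gamma$ of alternatives that she notices, and a set $R$ of past dates that she recalls. With $h(R)$ denoting her choices on those dates, she picks
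$$\max_{\succ}\ \big(\{e\}\cup\Gamma\cup h(R)\big).$$
The distributions are nonparametric. In particular, noticing can be arbitrarily correlated across alternatives, and recall across dates.

The main result, Theorem 1, concerns three assumptions: that tastes do not depend on the last choice, that tastes are independent of what comes to mind, and that recall is independent of everything else. The first two identify the DM's full-attention choice probabilities on *every* submenu, although none is ever offered. The last two allow arbitrary switching costs and separate them from inattention. The first and third allow arbitrary correlation between tastes and noticing, and still identify full-attention demand on the observed menu. The latter two cases need a rank condition. None of the assumptions suffices alone.

The second result allows rejected alternatives to stay in mind and tastes to be serially correlated. Both are then governed by a hidden state of unknown, possibly infinite, dimension. Theorem 2 shows that, under a nondegeneracy condition, choices alone determine the joint law of consideration sets and choices. The assumption that the last choice is considered again cannot be dropped from this result.

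After the related literature, Section 2 describes the data. Section 3 presents the model, the main theorem and its limits. Section 4 treats hidden states, Section 5 adds frames, and Section 6 concludes. Appendix A contains all proofs.

### 1.1 Related Literature

The link between past choices and future consideration comes from Lim (2024). I assume it with certainty only for the most recent choice. Crawford, Griffith and Iaria (2021) use past purchases to estimate parametric preferences when choice sets are unobserved, and Kovach and Suleymanov (2023) study a reference alternative that is always considered.

The closest identification result is that of Kashaev, Lazzati and Xiao (2026). They recover consideration and choice rules from a long sequence of choices on a fixed menu, and I share their idea that shifts in consideration can imitate menu variation. Their shifts come from peers, and their alternatives enter the consideration set independently of one another. Theorem 1 needs neither peers nor that independence. Their Remark 3 points out that memory of unchosen alternatives creates a hidden state, which their method cannot handle. Theorem 2 allows such a state for a single DM.

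Other work varies menus and restricts attention (Masatlioglu, Nakajima and Ozbay, 2012; Manzini and Mariotti, 2014; Cattaneo et al., 2020; Aguiar et al., 2023), or varies attributes within specified consideration models (Abaluck and Adams-Prassl, 2021). Under weaker restrictions, heterogeneous preferences are partially identified (Barseghyan et al., 2021; Kashaev and Aguiar, 2022). Dardanoni et al. (2020) use a single menu and a model of attention capacity, and Aguiar and Kashaev (2019) use panels with choice sets that stay fixed over time. Dubé, Hitsch and Rossi (2010) and Heiss et al. (2021) study the sources of inertia in parametric models.

The taste terms below are the polynomials of Block and Marschak (1960) and Falmagne (1978). Cheung and Masatlioglu (2025) extend these polynomials to a fixed menu in which an *observed* subset is framed, and their construction is the closest precedent for Lemma 1. Here the recalled subset is unobserved, and the aim is to split the resulting terms into taste and attention.

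Theorem 2 uses the standard operator form of a hidden Markov model (Jaeger, 2000) and a four-term ratio due to Hu and Shum (2012). Classical results recover the hidden state itself, under conditions that distinguish its values (Petrie, 1969; Allman, Matias and Rhodes, 2009; Hu and Shum, 2012). I recover only the consideration set, and need neither the number of states nor any way to tell them apart.

## 2 Setup

### 2.1 Primitive

The menu $X$ is finite and has $n\ge3$ alternatives. The DM chooses $c_t\in X$ at dates $t=0,1,\dots$. A *history* is a finite sequence $h=(h_1,\dots,h_\ell)$ with $\ell\ge1$, where $h_s$ is the choice made $s$ periods ago. I call $e=h_1$ the *incumbent* and the elements of $Y_e=X\setminus\{e\}$ the *challengers*.

The primitive is the probability $g(y\mid h)$ of choosing $y$ after $h$. I write $g(\cdot\mid e)$ for the history of length one. Subsection 3.3 shows how to obtain $g$ from one realized sequence.

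### 2.2 Traces

Fix an incumbent $e$ and write $Y=Y_e$. A *window* is a finite nonempty set of lags $W\subseteq\{2,3,\dots\}$, and a *filling* is a map $x:W\to Y$. For $V\subseteq W$, let $h^V$ be the history of length $\max W$ that has $x_s$ at each lag $s\in V$ and $e$ at all other lags. The *trace* of the filling is the vector
$$\tau(W,x)=\sum_{V\subseteq W}(-1)^{|V|}\,g(\cdot\mid h^V)\in\mathbb R^X .$$
With two lags, this is a difference in differences.

Suppose $|W|\ge n-1$. For each $D\subsetneq Y$, pick a filling $x^D$ whose range is $Y\setminus D$. Define
$$A(C)=\sum_{D\subseteq C}(-1)^{|C\setminus D|}\,\tau(W,x^D)\quad (C\subsetneq Y),\qquad v^e=\sum_{C\subsetneq Y}A(C).\tag{1}$$
These vectors are computed from the data alone. I write $A_y(C)$ for the $y$-coordinate of $A(C)$.

## 3 Model

### 3.1 Attention with Recall

For a set of lags $R$, let $h(R)=\{h_s:s\in R,\ s\le\ell\}$.

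**Definition 1.** A *recall representation* of $g$ gives, for each incumbent $e$, a joint law $P_e$ of a strict ranking $\succ$ on $X$, a set $\Gamma\subseteq Y_e$ and a set $R\subseteq\{2,3,\dots\}$, such that
$$g(y\mid h)=P_e\big(y\text{ is }\succ\text{-best in }\{e\}\cup\Gamma\cup h(R)\big)\quad\text{whenever }h_1=e .$$

Given the incumbent, the triple is drawn afresh at each date. The substantive restriction is that older choices matter only by being recalled, and that recall selects dates. On a fixed menu, Lim's model is the case of a fixed ranking, a fixed attention set and $R=\{2,3,\dots\}$.

The object of interest is *full-attention demand*,
$$\sigma_e(y\mid B)=P_e(y\text{ is }\succ\text{-best in }B),\qquad y\in B\subseteq X .$$
Its dependence on $e$ captures habit and switching costs. I consider three assumptions.

- **Stable Tastes.** The law of $\succ$ is the same under every $P_e$. In this case I write $\sigma$ for $\sigma_e$.
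- **Neutral Attention.** Under every $P_e$, the ranking $\succ$ is independent of $(\Gamma,R)$.
- **Exogenous Recall.** Under every $P_e$, the set $R$ is independent of $(\succ,\Gamma)$.

**Definition 2.** A representation is *regular* if for each $e$ there is a window $W_e$ of $n-1$ lags such that
$$P_e(\succ\,=r,\ \Gamma=\emptyset,\ W_e\subseteq R)>0\quad\text{for every ranking }r .$$

Regularity says that tastes have full support, as in logit or probit, and that the DM sometimes recalls $n-1$ dates while noticing nothing new. These probabilities may be unknown and arbitrarily small. From now on, (1) is computed with the window $W_e$.

### 3.2 Identification of Parameters

**Theorem 1.** *Suppose $g$ has a regular recall representation $P$. Let $P'$ be any recall representation of $g$, regular or not.*

1. *If both satisfy Stable Tastes and Neutral Attention, then $\sigma'(\cdot\mid B)=\sigma(\cdot\mid B)$ for every menu $B\subseteq X$.*
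2. *Suppose both satisfy Neutral Attention and Exogenous Recall, and the restrictions of $g(\cdot\mid e)$ and $v^e$ to $Y_e$ are linearly independent. Then $\sigma'_e(\cdot\mid B)=\sigma_e(\cdot\mid B)$ for every $B\ni e$, and $P_e$ and $P'_e$ give the same laws of $\Gamma$ and of $R$.*
3. *Suppose both satisfy Stable Tastes and Exogenous Recall, and the vectors $v^e$, $e\in X$, do not all lie on one line through the origin. Then $\sigma'(\cdot\mid X)=\sigma(\cdot\mid X)$, and the laws of $R$ agree for every $e$.*
4. *If both satisfy all three assumptions, then full-attention demand on every menu and the laws of $\Gamma$ and $R$ all agree. No rank condition is needed.*

The theorem rests on an interpretation of traces. Fix $e$, a ranking and $C\subseteq Y$. For $y\in C\cup\{e\}$, let $a_y(C)$ equal one if the alternatives ranked weakly below $y$ are exactly $C\cup\{e\}$, and zero otherwise. For $y\in Y\setminus C$, put
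$$a_y(C)=-a_y(C\cup\{y\}).\tag{2}$$
I write $E[Z;\mathcal E]$ for the expectation of $Z\mathbf 1_{\mathcal E}$ under $P_e$.

**Lemma 1.** *In every recall representation,*
$$\tau_y(W,x)=\sum_{C\subseteq Y\setminus x(W)}E\big[a_y(C);\ \Gamma\subseteq C,\ W\subseteq R\big].$$
*Hence, if $|W|\ge n-1$, then $A_y(C)=E[a_y(C);\ \Gamma\subseteq C,\ W\subseteq R]$ for every $C\subsetneq Y$.*

Under Neutral Attention, $A_y(C)$ is the product of the taste term $E[a_y(C)]$ and the attention term $H(C)=P_e(\Gamma\subseteq C,\ W\subseteq R)$. By (2), the taste term cancels from the ratio $A_y(C)/A_y(C\setminus\{y\})$.

**Example 1 (Three Stalls).** Let $X=\{e,y,z\}$ and $W=\{2,3\}$, and write $\tau_{yz}$ for the trace of the filling $(y,z)$. Then $A(\emptyset)=\tau_{yz}$ and $A(\{y\})=\tau_{zz}-\tau_{yz}$. Under Neutral Attention,
$$A_y(\emptyset)=-P_e(z\succ y\succ e)H(\emptyset),\qquad A_y(\{y\})=P_e(z\succ y\succ e)H(\{y\}),$$
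and $A_z(\{y\})=-\sigma_e(z\mid X)H(\{y\})$. Therefore
$$\frac{A_y(\emptyset)\,A_z(\{y\})}{A_y(\{y\})}=\sigma_e(z\mid X)\,H(\emptyset).$$
Exchanging $y$ and $z$ gives the ratio of their full-attention shares. Under Stable Tastes, a second incumbent completes the calculation.

**The rank conditions.** Under Exogenous Recall, $v^e$ is a positive multiple of $g(\cdot\mid e)-\sigma_e(\cdot\mid X)$, the distortion caused by inattention. The condition in part 2 therefore fails exactly when inattention shrinks all challengers' shares by a common factor. The condition in part 3 holds, for instance, whenever inattention lowers the share of every challenger.

**Sources of inertia.** Under the conditions of part 2, $g(e\mid h)-\sigma_e(e\mid X)$ is the amount of repetition due to inattention. Comparing $\sigma_e(e\mid X)$ with $\sigma_f(e\mid X)$ for another incumbent $f$ measures the effect of incumbency on tastes.

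**Mistakes.** In parts 2–4, the probability that the DM misses her best alternative after $h$ is also identified. By Lemma 1, it equals
$$\sum_{y\in Y}\frac{-A_y(Y\setminus\{y\})}{P_e(W_e\subseteq R)}\;P_e\big(y\notin h(R)\big).$$

**Testable implications.** Lemma 1 makes the model refutable. A trace depends on its filling only through the range. In a regular representation, $A_y(C)$ is positive for $y\in C\cup\{e\}$ and negative otherwise. Under Neutral Attention, the product of the ratios $-A_y(C)/A_y(C\setminus\{y\})$ along a chain from $\emptyset$ to a proper subset of $Y$ does not depend on the order in which alternatives are added.

### 3.3 One Sequence

**Proposition 1.** *Suppose that under every $P_e$ the set $R$ is almost surely finite, the incumbent is best in $X$ with positive probability, and each challenger is both noticed and best in $X$ with positive probability. Then there is a function of $(c_0,c_1,\dots)$, not depending on the representation, that equals $g$ almost surely.*

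Each person can thus be treated separately, so permanent differences between people are unrestricted. Alternatively, if $W_e=\{2,\dots,n\}$, the conclusions of Theorem 1 about tastes use only the law of the first $n+1$ choices. That version also covers perfect recall.

### 3.4 Limits of Identification

**Proposition 2.**

1. *Let $P$ be regular and satisfy all three assumptions, with $P_e(\Gamma=\emptyset,R=\emptyset)>0$ for all $e$. For each single assumption, there is another representation of $g$ that satisfies it and has a different $\sigma_e(\cdot\mid X)$.*
2. *Let $P$ be regular and satisfy Neutral Attention and Exogenous Recall, with $P_e(\Gamma=Y_e)>0$. If the rank condition of Theorem 1(2) fails at $e$, then another representation satisfying both assumptions has a different $\sigma_e(\cdot\mid X)$.*
3. *Theorem 1(1) is false if $n-1$ is replaced by $n-2$ in Definition 2.*
4. *Suppose $g$ depends only on the incumbent. Then it has a full-attention representation. It also has a representation that satisfies all three assumptions, for every random utility model $\sigma$ such that $\sigma(y\mid\{e,y\})\ge1-g(e\mid e)>0$ for all $e\ne y$.*

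Part 2 covers the familiar DM who either notices nothing or notices everything. For her, separating inattention from switching costs needs a further restriction. Part 4 shows that first-order transition probabilities can be nearly silent about tastes. The information lies in older choices.

## 4 Latent Attention

So far the past has acted only through choices. Rejected alternatives may also stay in mind, and tastes may be serially correlated. This section allows both.

**Definition 3.** A *latent representation* has the following components.

- A measurable state space $\Omega$ with measurable singletons, and a measurable map assigning a nonempty consideration set $K(\omega)\subseteq X$ to each state. Put $\Omega_e=\{\omega:e\in K(\omega)\}$.
- For each $e$, a Markov kernel $M_e$ from $\Omega_e$ to $\Omega_e$.
- For each $e$ and $\omega\in\Omega_e$, choice probabilities $\rho_e(y\mid\omega)$, measurable in $\omega$, that are positive exactly when $y\in K(\omega)$.
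- A law of $(\omega_0,c_0)$ with $c_0\in K(\omega_0)$.

Given the past, $\omega_{t+1}$ is drawn from $M_{c_t}(\omega_t,\cdot)$, and then $c_{t+1}$ from $\rho_{c_t}(\cdot\mid\omega_{t+1})$. The representation is *nondegenerate* if it is of one of two kinds.

- *Finite:* $\Omega$ is finite and every $M_e$ is nonsingular.
- *Persistent:* for some $\delta>0$, all $M_e(\omega,\{\omega\})\ge\frac12+\delta$, and all positive choice probabilities are at least $\delta$.

The requirement that $M_e$ stay in $\Omega_e$ is Lim's assumption for one period. The state may contain tastes, moods and permanent types, all correlated with attention and all affected by choices. Write $K_t=K(\omega_t)$.

**Theorem 2.** *Two nondegenerate latent representations that generate the same law of $(c_t)_{t\ge0}$ generate the same joint law of $(K_t,c_t)_{t\ge0}$. Their state spaces may differ.*

The analyst therefore knows everything she would learn from observing consideration sets. For example, suppose $\rho_e(\cdot\mid\omega)$ depends only on $K(\omega)$. Then it is identified at every incumbent and consideration set that occur together, however attention evolves.

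**Example 2 (Lingering Alternatives).** Let the state be the consideration set. Independently across challengers, $y$ is retained with probability $r_y$ if it was considered, and discovered with probability $d_y$ if it was not. Then $M_e$ is a Kronecker product of $2\times2$ matrices with determinants $r_y-d_y$. Nondegeneracy holds as soon as having been considered changes each alternative's chance of being considered again.

Here $K_t$ is the lasting part of attention. A purely transitory lapse is absorbed into $\rho$, and such lapses are the subject of Section 3. Neither theorem contains the other.

**Proposition 3.**

1. *In a persistent representation in which $\rho_e$ does not depend on $e$, for $t\ge1$,*
$$\Pr(y\in K_t\mid c_0,\dots,c_{t-1})=\lim_{N\to\infty}\sum_{k=1}^N(-1)^{k+1}\binom Nk\Pr(c_t=\dots=c_{t+k-1}=y\mid c_0,\dots,c_{t-1}).$$
2. *In a finite nondegenerate representation, one realized sequence almost surely determines the stationary law of $(K_t,c_t)$ on the recurrent class that the process enters.*
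3. *Suppose the last choice need not be considered again. Specifically, let the states be all nonempty subsets of $X$, let every choice including $c_0$ follow one rule $\rho$, and let $M_e$ be a strictly positive kernel from $\Omega_e$ to $\Omega$. Then another model of this form has the same law of choices and a different $\rho(\cdot\mid X)$.*

Part 1 gives the intuition for Theorem 2. Take the probabilities that $y$ is chosen $1,2,3,\dots$ times in a row, and extrapolate them to a run of length zero. The result is the probability that $y$ is considered.

## 5 Attention under Frames

Theorem 1 extends in two directions. First, let the draw depend on a *context* $z$, consisting of the last $k$ choices and an observed frame, such as an advertisement or a price list. Let $R$ contain only lags beyond $k$. This allows habits of any fixed length.

Second, some alternatives may be more memorable than others. Suppose a recalled lag $s$ at which $y$ was chosen brings $y$ to mind only with an unknown probability $m_e(s,y)\in(0,1]$, independently of everything else.

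**Proposition 4.**

1. *With contexts, Theorem 1(2) holds in each context that satisfies Definition 2, with $g(\cdot\mid z)$ in place of $g(\cdot\mid e)$.*
2. *With unequal memorability, all conclusions of Theorem 1 about full-attention demand hold if the windows in Definition 2 have $n$ lags.*

By part 1, the effect of a frame splits into an effect on tastes and an effect on attention. The frame need not be excluded from either.

## 6 Conclusion

A single menu, faced repeatedly, can reveal what a person prefers and what she overlooks. When older choices return through recall, their interactions identify full-attention demand. When attention persists through a hidden state, runs of repeated choices identify consideration sets.

These are identification results. They rely on high-order differences, which will require long sequences when menus are large, and I have not studied rates of estimation. Separating transitory lapses from tastes in the presence of a hidden persistent state also remains open.

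## A Appendix: Proofs

**Notation.** When the incumbent $e$ is fixed, $Y=Y_e$, $W=W_e$ and $v=v^e$. I write $C\setminus y$ for $C\setminus\{y\}$. Primes mark the objects of a second representation.

### A.1 Proof of Lemma 1

For every ranking and every $S\subseteq Y$,
$$\mathbf 1[y\text{ is best in }S\cup\{e\}]=\sum_{S\subseteq C\subseteq Y}a_y(C).\tag{3}$$
For $y=e$, both sides indicate that the set of challengers ranked below $e$ contains $S$. For $y\in Y$, pair each $C\ni y$ with $C\setminus y$. By (2), the right side becomes
$$\sum_{C\ni y}a_y(C)\big(\mathbf 1[S\subseteq C]-\mathbf 1[S\subseteq C\setminus y]\big)=\sum_{C\ni y}a_y(C)\,\mathbf 1[y\in S\subseteq C].$$
This equals one exactly when $y\in S$ and all of $S\cup\{e\}$ is ranked weakly below $y$.

After $h^V$, the considered challengers are $\Gamma\cup x(V\cap R)$. Put $u_s(C)=\mathbf 1[s\in R,\ x_s\notin C]$. By (3),
$$g(y\mid h^V)=\sum_{C\subseteq Y}E\Big[a_y(C)\,\mathbf 1[\Gamma\subseteq C]\prod_{s\in V}\big(1-u_s(C)\big)\Big].$$
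Now
$$\sum_{V\subseteq W}(-1)^{|V|}\prod_{s\in V}\big(1-u_s(C)\big)=\prod_{s\in W}u_s(C)=\mathbf 1[W\subseteq R]\;\mathbf 1[C\subseteq Y\setminus x(W)].$$
This proves the first claim. Applying it to the fillings $x^D$ and using Möbius inversion over $D\subseteq C$ proves the second. ∎

### A.2 Proof of Theorem 1

Stages 1–3 fix an incumbent $e$. Stage 4 combines them.

**Stage 1, signs.** For $y\in X$ and $C\subsetneq Y$, the variable $a_y(C)$ has a constant weak sign and is nonzero at some ranking. Lemma 1 and regularity therefore give $A_y(C)\neq0$, with $A_e(C)>0$. In particular $v_e>0$. Since $A$ depends only on $g$, Lemma 1 applied to $P'$ gives $P'_e(W\subseteq R)>0$.

**Stage 2, Neutral Attention.**

*Claim.* If both representations satisfy Neutral Attention, then there is $\lambda_e>0$ such that
$$\sigma'_e(y\mid B)=\lambda_e\,\sigma_e(y\mid B)\quad\text{whenever }e,y\in B\text{ and }y\ne e.\tag{4}$$

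*Proof.* Put $\bar a_y(C)=E[a_y(C)]$ and $H(C)=P_e(\Gamma\subseteq C,\ W\subseteq R)$. For $C\subsetneq Y$,
$$A_y(C)=\bar a_y(C)H(C)=\bar a'_y(C)H'(C).$$
By Stage 1, all four factors are nonzero. For $y\in C\subsetneq Y$, equation (2) gives
$$\frac{H(C)}{H(C\setminus y)}=-\frac{A_y(C)}{A_y(C\setminus y)}=\frac{H'(C)}{H'(C\setminus y)} .$$
By induction on $|C|$, the ratio $H(C)/H'(C)$ equals a constant $\lambda_e>0$ on all proper subsets of $Y$. Hence $\bar a'_y(C)=\lambda_e\bar a_y(C)$ for $C\subsetneq Y$. For $y\in Y$ this also holds at $C=Y$, because $\bar a_y(Y)=-\bar a_y(Y\setminus y)$. Taking expectations in (3) yields (4). ∎

**Stage 3, Exogenous Recall.** Suppose both representations satisfy Exogenous Recall, and put $\beta_e=1/P_e(W\subseteq R)$. By Lemma 1,
$$E[a_y(C);\ \Gamma\subseteq C]=\beta_eA_y(C)\quad\text{for }C\subsetneq Y.$$
Also $E[a_y(Y)]=\sigma_e(y\mid X)$. Apply (3) with $S=\Gamma$ in each representation to obtain
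$$g(\cdot\mid e)=\sigma_e(\cdot\mid X)+\beta_ev=\sigma'_e(\cdot\mid X)+\beta'_ev.\tag{5}$$

*Claim.* If $\beta'_e=\beta_e$, then the laws of $R$ agree. If, in addition, both representations satisfy Neutral Attention and $\lambda_e=1$, then the laws of $\Gamma$ agree.

*Proof.* Let $V$ be any window, filled with a single challenger $y$. By Lemma 1,
$$\tau_e(V,x)=P_e(V\subseteq R)\;\beta_e\sum_{C\subseteq Y\setminus y}A_e(C),$$
and the same holds for $P'$. The sum is positive, so $P_e(V\subseteq R)=P'_e(V\subseteq R)$ for all finite $V$. These probabilities determine the law of $R$.

For the second statement, $P_e(\Gamma\subseteq C)=\beta_eH(C)=\beta'_eH'(C)=P'_e(\Gamma\subseteq C)$ for all $C\subsetneq Y$. Both sides equal one at $C=Y$. Möbius inversion finishes the proof. ∎

**Stage 4, the four cases.**

*Part 1.* For distinct $e$ and $f$, choose $y\notin\{e,f\}$, which is possible because $n\ge3$. By (4), $\lambda_e\sigma(y\mid X)=\sigma'(y\mid X)=\lambda_f\sigma(y\mid X)$. Regularity gives $\sigma(y\mid X)>0$, so all $\lambda_e$ equal one number $\lambda$. Then $\sigma'(\cdot\mid X)=\lambda\sigma(\cdot\mid X)$, which forces $\lambda=1$. For any $y\in B$ with $|B|\ge2$, apply (4) with some $e\in B\setminus y$.

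*Part 2.* By (4) and (5),
$$(\lambda_e-1)\,\sigma_e(y\mid X)+(\beta'_e-\beta_e)\,v_y=0\quad\text{for all }y\in Y.$$
By (5) and the rank condition, $\sigma_e(\cdot\mid X)$ and $v$ are linearly independent on $Y$. So $\lambda_e=1$ and $\beta'_e=\beta_e$. Equation (4) gives equality of the challengers' shares, and the incumbent's share is the remainder. Stage 3 gives the laws of $\Gamma$ and $R$.

*Part 3.* By (5), $\sigma(\cdot\mid X)-\sigma'(\cdot\mid X)=(\beta'_e-\beta_e)v^e$ for every $e$. If the left side were nonzero, every $v^e$ would be a multiple of it, contrary to the hypothesis. So it is zero. Since $v^e\ne0$, we get $\beta'_e=\beta_e$, and Stage 3 applies.

*Part 4.* Part 1 gives $\sigma'=\sigma$ and $\lambda_e=1$. Then (5) and $v^e\neq0$ give $\beta'_e=\beta_e$, and Stage 3 applies. ∎

### A.3 Proof of Proposition 1

The hypotheses give $\gamma>0$ such that $g(y\mid h)\ge\gamma$ for all $y$ and $h$. Hence every finite word appears infinitely often in the sequence, almost surely.

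Fix a history $h$ of length $\ell$ with incumbent $e$. Let $h^{(k)}$ be $h$ extended into the past by $k$ copies of $e$. Consider a date at which the most recent $\ell+k$ choices form $h^{(k)}$. Unless $R$ contains a lag beyond $\ell+k$, the consideration set is the same as it would be after $h$. So the conditional probability of $y$ given the whole past is within
$$\varepsilon_k=P_e\big(R\not\subseteq\{2,\dots,\ell+k\}\big)$$
of $g(y\mid h)$. Since $R$ is finite almost surely, $\varepsilon_k\to0$.

Let $f_{k,N}$ be the frequency of $y$ at the first $N$ such dates. The strong law for bounded martingale differences gives $\limsup_N|f_{k,N}-g(y\mid h)|\le\varepsilon_k$ almost surely. Therefore $g(y\mid h)=\lim_k\limsup_Nf_{k,N}$ almost surely, simultaneously for the countably many pairs $(y,h)$. ∎

### A.4 Proof of Proposition 2

Let $\mu$ and $\pi$ be the laws of $\Gamma$ and $R$ under $P_e$. Let $r_e$ be a ranking with $e$ on top, and let $\varepsilon>0$ be small.

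**Part 1.** *Stable Tastes.* When $\Gamma=R=\emptyset$, the ranking does not affect choice. Take rankings $r$ and $r'$ with different best elements. Under every $P_e$, move mass $\varepsilon$ from $(r,\emptyset,\emptyset)$ to $(r',\emptyset,\emptyset)$. This preserves $g$ and Stable Tastes, and changes $\sigma(\cdot\mid X)$.

*Neutral Attention.* Replace the ranking by $r_e$ with probability $\varepsilon$. Independently, draw $(\Gamma,R)$ from its old law with mass $\varepsilon$ removed from $(\emptyset,\emptyset)$ and the remainder divided by $1-\varepsilon$. For each challenger the two factors $1-\varepsilon$ cancel, so $g$ is unchanged. The share $\sigma_e(e\mid X)$ rises.

*Exogenous Recall.* Draw $R$ from $(\pi-\varepsilon\delta_\emptyset)/(1-\varepsilon)$. Independently, draw $(\succ,\Gamma)$ as before and, with probability $\varepsilon$, move the best element of $\Gamma\cup\{e\}$ to the top of the ranking. The new choice probabilities are
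$$\big[g(\cdot\mid h)-\varepsilon g(\cdot\mid e)\big]+\varepsilon g(\cdot\mid e)=g(\cdot\mid h).$$
Full-attention demand becomes $(1-\varepsilon)\sigma_e(\cdot\mid X)+\varepsilon g(\cdot\mid e)$, which differs from $\sigma_e(\cdot\mid X)$ by (5).

**Part 2.** By (5), failure of the rank condition means that $g(y\mid e)=\kappa\,\sigma_e(y\mid X)$ on $Y$ for some $\kappa$. Since $v_e>0$, we have $\kappa<1$. For $t<1$ close to one, put $\lambda=\kappa+(1-\kappa)/t>1$. Draw the three components independently, as follows.

- The law of the ranking is $\lambda$ times the old law, minus $(\lambda-1)\delta_{r_e}$.
- Set $\mu'(C)=\mu(C)/(t\lambda)$ for $C\subsetneq Y$, and put the remaining mass on $Y$.
- Set $\pi'=t\pi+(1-t)\delta_\emptyset$.

These are probability laws because $r_e$ and $Y$ had positive mass.

For $y\in Y$, let $\phi(y\mid S)=\sum_C\mu(C)\,\sigma_e(y\mid C\cup S\cup\{e\})$, with shares of absent alternatives equal to zero. The term $C=Y$ drops out of $\phi(y\mid S)-\sigma_e(y\mid X)$. Hence
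$$\phi'(y\mid S)-\lambda\sigma_e(y\mid X)=\big[\phi(y\mid S)-\sigma_e(y\mid X)\big]/t .$$
At $S=\emptyset$ this gives $\phi'(y\mid\emptyset)=\kappa\sigma_e(y\mid X)=\phi(y\mid\emptyset)$. It follows that
$$\phi'(y\mid S)-\phi(y\mid\emptyset)=\big[\phi(y\mid S)-\phi(y\mid\emptyset)\big]/t.$$
Averaging over $\pi'$ cancels the factor $1/t$, so $g$ is unchanged. But $\sigma'_e(y\mid X)=\lambda\sigma_e(y\mid X)$.

**Part 3.** Let the ranking be uniform. Independently, let $(\Gamma,R)$ equal $(\emptyset,\{2,\dots,n-1\})$ with probability $1/2$, and otherwise $(\{y\},\emptyset)$ for a uniformly drawn challenger $y$. No consideration set equals $X$, so $g$ does not depend on $\sigma(\cdot\mid X)$.

By Falmagne (1978), a stochastic choice function on all menus is a random utility model if and only if
$$\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}\sigma(y\mid B')\ge0\quad\text{for all }y\in B.$$
These inequalities are strict for the uniform law. So $\sigma(\cdot\mid X)$ can be perturbed while all smaller menus are held fixed.

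**Part 4.** Take $R=\emptyset$. For full attention, let $\Gamma=Y_e$ and draw the best alternative from $g(\cdot\mid e)$. For a given $\sigma$, let $\Gamma=\{y\}$ with probability $g(y\mid e)/\sigma(y\mid\{e,y\})$, and $\Gamma=\emptyset$ otherwise. By hypothesis, the probabilities of the singletons sum to at most one. ∎

### A.5 Proof of Theorem 2

**Stage 1, operators.** Let $\mathcal F_e$ be the space of bounded measurable functions on $\Omega_e$, with the supremum norm. Define $D_{ey}:\mathcal F_y\to\mathcal F_e$ by $(D_{ey}f)(\omega)=\rho_e(y\mid\omega)f(\omega)$ on $\Omega_e\cap\Omega_y$, and zero on the rest of $\Omega_e$. Put $T_{ey}=M_eD_{ey}$. Let $\xi_e$ be the law of $\omega_0$ on the event $c_0=e$. Let $\Pi_{e,B}$ multiply functions in $\mathcal F_e$ by $\mathbf 1[K(\omega)=B]$. Then
$$\Pr(c_t=e_t\text{ for }t\le L)=\xi_{e_0}T_{e_0e_1}\cdots T_{e_{L-1}e_L}\mathbf 1,$$
$$\Pr(c_t=e_t,\ K_t=B_t\text{ for }t\le L)=\xi_{e_0}\Pi_{e_0,B_0}T_{e_0e_1}\Pi_{e_1,B_1}\cdots T_{e_{L-1}e_L}\Pi_{e_L,B_L}\mathbf 1.\tag{6}$$

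Given two representations, work on the disjoint union of their state spaces. All operators then have two diagonal blocks. Replace $\xi_e$ by the signed measure equal to the first initial measure minus the second.

Let $\mathcal A_{ey}$ be the norm-closed linear span of all products $T_{ex_1}T_{x_1x_2}\cdots T_{x_ky}$ with $k\ge0$, together with the identity if $e=y$. Then $\mathcal A_{ex}\mathcal A_{xy}\subseteq\mathcal A_{ey}$. Because the two laws of choices agree, $\xi_eZ\mathbf 1=0$ for every $Z\in\mathcal A_{ey}$. By (6), it suffices to prove that $\Pi_{e,B}\in\mathcal A_{ee}$.

**Stage 2, undoing a repetition.**

*Claim.* The operator $T=T_{ee}$ is invertible, and $T^{-1}\in\mathcal A_{ee}$.

*Proof.* On a finite block, $T$ is a nonsingular matrix. By the Cayley–Hamilton theorem, it is annihilated by a polynomial with constant term one. Let $\chi$ be the product of these polynomials over the finite blocks, with $\chi=1$ if there are none.

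On a persistent block, the row of $I-D_{ee}M_e$ at $\omega$ has total absolute mass
$$1-\rho_e(e\mid\omega)\big(2M_e(\omega,\{\omega\})-1\big)\le1-2\delta^2.\tag{7}$$
Since $T=D_{ee}^{-1}(D_{ee}M_e)D_{ee}$, we get $\|(I-T)^N\|\le\delta^{-1}(1-2\delta^2)^N$ on that block.

Thus $\chi(T)(I-T)^N\to0$ on both blocks. Write $\chi(s)(1-s)^N=1-s\,p_N(s)$ with $p_N$ a polynomial. Then $Tp_N(T)=p_N(T)T\to I$ in norm. Hence $T$ is invertible and $p_N(T)\to T^{-1}$. ∎

**Stage 3, recovering consideration.** For $y\ne e$, we have $T_{ey}=T_{ee}D_{ee}^{-1}D_{ey}$. By Stage 2, the operator
$$G=T_{ee}^{-1}T_{ey}\,T_{yy}^{-1}T_{ye}=D_{ee}^{-1}D_{ey}D_{yy}^{-1}D_{ye}$$
belongs to $\mathcal A_{ee}$. It multiplies by
$$\frac{\rho_e(y\mid\omega)\,\rho_y(e\mid\omega)}{\rho_e(e\mid\omega)\,\rho_y(y\mid\omega)}$$
on $\Omega_e\cap\Omega_y$, and by zero on the rest of $\Omega_e$.

All positive choice probabilities in both representations are at least some $\kappa>0$. So the nonzero values of this multiplier lie in $[\kappa^2,\kappa^{-2}]$. Therefore $I-(I-\kappa^2G)^N$ converges in norm to the operator $J_y$ that multiplies by $\mathbf 1[y\in K(\omega)]$, and $J_y\in\mathcal A_{ee}$. For $B\ni e$,
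$$\Pi_{e,B}=\prod_{y\in B\setminus e}J_y\prod_{y\notin B}(I-J_y)\in\mathcal A_{ee},$$
while $\Pi_{e,B}=0$ for $B\not\ni e$. ∎

### A.6 Proof of Proposition 3

**Part 1.** Let $\xi$ be the conditional law of $\omega_t$, restricted to $\Omega_y$. A run of $k$ choices of $y$ has conditional probability $\xi(D_{yy}M_y)^k\mathbf 1$. The displayed sum therefore equals $\xi[I-(I-D_{yy}M_y)^N]\mathbf 1$. By (7), this tends to $\xi(\Omega_y)$.

**Part 2.** The finite Markov chain $(\omega_t,c_t)$ almost surely enters a recurrent class. By the ergodic theorem, the frequency of each word converges to its probability under the stationary law of that class. Starting the chain from that law gives a nondegenerate representation, to which Theorem 2 applies.

**Part 3.** Put $U_y(B,B')=\rho(y\mid B)M_y(B,B')$, with zero rows where $y\notin B$. If $\xi$ is the law of $\omega_0$, a word $y_0\dots y_L$ has probability $\xi U_{y_0}\cdots U_{y_L}\mathbf 1$.

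Fix $z\in X$. Let $S$ be the identity matrix with row $X$ replaced by $1-\varepsilon$ in column $X$ and $\varepsilon$ in column $\{z\}$. Put $U'_y=S^{-1}U_yS$ and $\xi'=\xi S$. Since $S\mathbf 1=\mathbf 1$, all word probabilities are unchanged, $\xi'$ is a probability law, and $\sum_yU'_y\mathbf 1=\mathbf 1$.

Multiplication by $S^{-1}$ alters only row $X$, so the rows of $U'_y$ with $y\notin B$ remain zero. For small $\varepsilon>0$, the other rows remain strictly positive. The row sums of $U'_y$ thus define a rule $\rho'$, and its normalized rows define $M'_y$. For $y\ne z$, we have $\rho'(y\mid X)=\rho(y\mid X)/(1-\varepsilon)$. ∎

### A.7 Proof of Proposition 4

**Part 1.** Compute traces with the frame and the first $k$ lags held at $z$, and with the incumbent at every later lag outside $V$. Lemma 1 and the proof of Theorem 1(2) use only the law of the triple in this one context, so they apply unchanged.

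**Part 2.** In the proof of Lemma 1, multiply $u_s(C)$ by the indicator that retrieval succeeds. This gives
$$\tau_y(W,x)=\prod_{s\in W}m_e(s,x_s)\sum_{C\subseteq Y\setminus x(W)}E\big[a_y(C);\ \Gamma\subseteq C,\ W\subseteq R\big].$$
Fix $s\in W$, and fill the other $n-1$ lags with all the challengers. The sum then reduces to its term at $C=\emptyset$, which is nonzero and does not depend on $x_s$. Varying $x_s$ identifies all ratios $m_e(s,y)/m_e(s,y')$.

Hence the product is known up to a positive factor that is common to all fillings. Divide the traces by this known part, and compute $A$ and $v$ from (1). In either representation, the second formula of Lemma 1 now holds up to a positive constant. That constant cancels from the ratios in Stage 2 of Appendix A.2 and is absorbed into $\beta_e$ in (5). So (4) and (5) still hold, and Stage 4 gives the conclusions about full-attention demand. ∎
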